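\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[paper=a4paper, left=1.2in, right=1.2in, top=1in, bottom=1in]{geometry}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}[1]{\mathbb{P}\left( #1 \right)}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\vspace{-3em}Optimal ranges in Khinchin-type inequalities for symmetric discrete uniform random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the best constant in the $L_p$--$L_2$ inequality for weighted sums of independent random variables which are uniform on $\{\pm1,\ldots,\pm L\}$ apart from an atom at $0$. For $3\le p\le 4$ we find it for every $L$ and every size of the atom, and for each $p\ge3$ we determine exactly when it is Gaussian. Without the atom, we show that it is Gaussian also for $2<p<3$. Finally, we find the best $L_1$--$L_2$ inequality for symmetric random variables with a prescribed atom at $0$. Two conjectures of Havrilla and Tkocz follow as special cases.
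\end{abstract}

\section{Introduction}

For a symmetric random variable $X$ with independent copies $X_1,X_2,\ldots$ and $p>2$, let $C_p$ be the smallest constant such that
\[
\Big\|\sum_{i=1}^n a_iX_i\Big\|_p\le C_p\Big\|\sum_{i=1}^n a_iX_i\Big\|_2
\]
for all $n$ and $a\in\R^n$, where $\|X\|_p=(\E|X|^p)^{1/p}$. Taking one summand, or many equal ones, gives
\begin{equation}\label{eq:trivial}
C_p\ge\max\big\{\|X\|_p/\|X\|_2,\ \|G\|_p\big\},
\end{equation}
where $G$ is a standard Gaussian random variable. For random signs, $C_p=\|G\|_p$. Convexity arguments give this for $p\ge3$ (see \cite{Eat,FHJSZ}), while the range $2<p<3$ is a harder theorem of Haagerup \cite{Haa} (see also \cite{Mo}). The sharp $L_1$--$L_2$ inequality for random signs is due to Szarek \cite{Sz}; see \cite{TT} for a recent short proof and a survey. For the uniform distribution on an interval, see \cite{LO}.

Havrilla and Tkocz \cite{HT} considered the distributions
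\begin{equation}\label{eq:X}
\p{X=0}=\rho,\qquad \p{X=j}=\p{X=-j}=\frac{1-\rho}{2L},\quad j=1,\ldots,L.
\end{equation}
They proved that $C_p=\|G\|_p$ for $p\ge3$ when $\rho=0$, and also when $L=1$ and $\rho\le\frac12$. They also showed that a single summand is extremal in the $L_1$--$L_2$ inequality for every symmetric distribution with mass at least $\frac12$ at $0$ (for three atoms this goes back to Oleszkiewicz \cite{Ole}). In Section 4 of \cite{HT} they conjectured that the right hypotheses are $\rho\le1-\frac{27\pi}{128}$ for the first result (with $L$ arbitrary) and $\rho\ge\sqrt2-1$ for the second.

The closest further results we know of are the following. Havrilla, Nayar and Tkocz \cite{HNT} obtained sharp comparisons between even moments for Newman's type $\mathcal L$ random variables \cite{New}, which include \eqref{eq:X} when $\rho\le\frac1{L+1}$. Eskenazis, Nayar and Tkocz \cite{ENT2} extended Szarek's inequality to distributions very close to a random sign, provided that no coefficient carries more than half of the variance.

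This paper proves both conjectures in stronger forms and, for $\rho=0$, fills in the range $2<p<3$.

\section{Results}

Let $X$ be given by \eqref{eq:X} with $\rho\in[0,1)$. Throughout, $q=1-\rho$, $\sigma^2=\E X^2$, $m_r=\frac1L\sum_{j=1}^Lj^r$, $\gamma_r=\E|G|^r$, and $|a|$ is the Euclidean norm. For $r>2$, we have $\|X\|_r\le\|G\|_r\|X\|_2$ if and only if
\[
q\ge q_r:=\bigg(\frac{m_r}{\gamma_rm_2^{r/2}}\bigg)^{2/(r-2)}.
\]
In particular,
\[
q_3=\frac{27\pi}{16}\cdot\frac{L^2(L+1)}{(2L+1)^3}<\frac{27\pi}{128},\qquad
q_4=\frac{2(3L^2+3L-1)}{5(L+1)(2L+1)}<\frac35,
\]
and the two upper bounds are the limits as $L\to\infty$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $L\ge1$ and $\rho\in[0,1)$.
\begin{enumerate}
\item[(a)] If $3\le p\le4$, then $C_p=\max\big\{\|X\|_p/\|X\|_2,\ \|G\|_p\big\}$.
\item[(b)] If $p\ge4$, then $C_p=\|G\|_p$ if and only if $\rho\le1-q_4$, that is $\E X^4\le3(\E X^2)^2$.
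\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:conj}
We have $C_p=\|G\|_p$ for all $p\ge3$ if and only if $\rho\le1-q_3$. This is the case for all $L$ simultaneously if and only if $\rho\le1-\frac{27\pi}{128}$.
\end{corollary}

The second sentence is the first conjecture of \cite{HT}. Next, we go below the third moment.

\begin{theorem}\label{thm:23}
Let $L\ge1$ and $\rho=0$. Then $C_p=\|G\|_p$ also for $2<p<3$.
\end{theorem}

Our last result concerns the first moment and arbitrary symmetric distributions.

\begin{theorem}\label{thm:L1}
Let $Y,Y_1,Y_2,\ldots$ be i.i.d. symmetric integrable random variables and $\rho=\p{Y=0}<1$. For all $n$ and $a\in\R^n$,
\[
\E\Big|\sum_{i=1}^na_iY_i\Big|\ge\min\Big\{1,\frac{1+\rho}{\sqrt2}\Big\}\,|a|\,\E|Y|.
\]
For every $\rho$, equality holds for $Y$ with values in $\{-1,0,1\}$ and either $a=(1)$ or $a=(1,1)$.
\end{theorem}

For $\rho\ge\sqrt2-1$ and $Y\in L_2$, this says that the best $L_1$--$L_2$ constant is $\|Y\|_1/\|Y\|_2$, which is the second conjecture of \cite{HT}. For $\rho=0$ it is Szarek's inequality.

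\begin{remark}
For even integers $p$, a moment comparison under an optimal restriction on $\rho$ is announced in \cite[Section 2]{HT}. The new content of Theorem \ref{thm:main}(b) lies in the other values of $p$.
\end{remark}

Let us comment on the proofs. As in \cite{HT}, for most $p\ge3$ we replace the summands by Gaussians one at a time. The convex ordering of $X^2$ and $\sigma^2G^2$ used there is replaced by a single crossing of twice integrated tails (Lemma \ref{lm:cross}). Counting sign changes is a classical device; see \cite{ENT1} for its use in this subject. For $4<p<5$ we compare characteristic functions instead. Theorems \ref{thm:23} and \ref{thm:L1} use Haagerup's method \cite{Haa}, that is a Fourier formula followed by the AM-GM inequality. In Lemma \ref{lm:F} we pass to distribution functions, an idea of Nazarov and Podkorytov \cite{NP}.

\section{Proofs}

\subsection{Two lemmas}

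For $x\ge0$, set
\[
T(x)=\E(|X|-x)_+^2,\qquad U(x)=\E(\sigma|G|-x)_+^2,\qquad \Delta=U-T.
\]

\begin{lemma}\label{lm:cross}
If $q\ge q_4$, then there is $x_0\in[0,L]$ such that $\Delta\le0$ on $[0,x_0]$ and $\Delta\ge0$ on $[x_0,\infty)$.
\end{lemma}

\begin{proof}
The assumption reads
\begin{equation}\label{eq:sigma}
\sigma^2\ge\frac{3L^2+3L-1}{15}.
\end{equation}
We have $\Delta(0)=0$ and $\Delta>0$ on $[L,\infty)$. If the lemma fails, there are $0<x_1<x_2<L$ with $\Delta(x_1)>0>\Delta(x_2)$. Then $\log(T/U)$ attains its minimum over $[0,x_2]$ at an interior point $x$, and at this point
\begin{equation}\label{eq:min}
T<U,\qquad \frac{T'}{T}=\frac{U'}{U},\qquad \frac{T''}{T}\ge\frac{U''}{U},
\end{equation}
where $T''(x)=2\p{|X|>x}$ is the right derivative of $T'$.

Let $Z$ be distributed as $|X|-x$ given $|X|>x$, and $W$ as $\sigma|G|-x$ given $\sigma|G|>x$. Since $T'/T=-2\E Z/\E Z^2$ and $T''/T=2/\E Z^2$, and similarly for $U$ and $W$, \eqref{eq:min} gives
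\begin{equation}\label{eq:b}
b:=\frac{\E Z^2}{\E Z}=\frac{\E W^2}{\E W},\qquad \E Z\le\E W.
\end{equation}

\medskip\noindent
\emph{Step 1: the Gaussian side.} The density of $W$ is proportional to $e^{-(z+x)^2/2\sigma^2}$, $z>0$. We claim that
\begin{equation}\label{eq:W}
\E W^2+x\E W=\sigma^2,\qquad \E W^2\ge\frac\pi2(\E W)^2.
\end{equation}
The identity is an integration by parts. For the inequality, choose $\tau$ with $\tau\E|G|=\E W$. The ratio of the densities of $W$ and $\sigma|G|$ is strictly decreasing, so $\tau<\sigma$. Hence the ratio of the densities of $W$ and $\tau|G|$ is log-convex and tends to infinity, so it is less than $1$ exactly on a bounded interval, with endpoints $z_1<z_2$. Integrating the difference of these densities against $(z-z_1)(z-z_2)$ gives $\E W^2\ge\tau^2=\frac\pi2(\E W)^2$.

By \eqref{eq:b} and \eqref{eq:W}, $\E Z\le\E W\le2b/\pi$ and $\sigma^2=(b+x)\E W$. Therefore,
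\begin{equation}\label{eq:two}
\frac{\operatorname{Var}Z}{(\E Z)^2}\ge\frac\pi2-1>0.57,\qquad \sigma^2\le\frac2\pi b(b+x).
\end{equation}

\medskip\noindent
\emph{Step 2: the discrete side.} Write $x=L-k-\delta$ with an integer $k\ge0$ and $\delta\in(0,1]$. Then $Z$ is uniform on $\{\delta,\ldots,\delta+k\}$, with mean $y=\delta+\frac k2$ and variance $v=\frac{k(k+2)}{12}$. Moreover, $b=y+\frac vy$ and $b+x=L-\frac k2+\frac vy$. The first inequality in \eqref{eq:two} excludes $k=0$. It also excludes $k\ge3$, for then $v/y^2<\frac{k+2}{3k}\le\frac59$.

If $k=1$, it gives $\frac12<y<\frac23$. Thus $b<\frac{25}{24}$, $b+x<L$ and $\sigma^2<\frac23L$. By \eqref{eq:sigma} and $x>0$, we get $L=2$.

If $k=2$, it gives $1<y<\frac{13}{12}$. Thus $b<1.7$, $b+x<L-\frac13$ and $\sigma^2<1.083(L-\frac13)$. By \eqref{eq:sigma} and $x>0$, we get $L\in\{3,4\}$.

We are left with three cases:
\[
L=2,\ x<1,\ \sigma^2<\tfrac43;\qquad L=3,\ x<1,\ \sigma<1.7;\qquad L=4,\ \tfrac{23}{12}<x<2,\ \sigma<2.
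\]

\medskip\noindent
\emph{Step 3: the remaining cases.} By \eqref{eq:min}, $T-\frac x2T'<U-\frac x2U'$. The left side is $\E|X|(|X|-x)_+$, and by \eqref{eq:W} the right side is $\sigma^2\p{\sigma|G|>x}$. With $P(u)=\p{|G|\le u}$, this means that
\begin{equation}\label{eq:P}
P(x/\sigma)<\frac{\sum_{j=1}^Lj\min\{j,x\}}{\sum_{j=1}^Lj^2}.
\end{equation}
For $x<1$, the right side is $\frac{3x}{2L+1}$, and $P(x/\sigma)\ge xP(1/\sigma)$ by concavity. For $L=4$ and $x<2$, the right side is less than $\frac{19}{30}$. So in the three cases \eqref{eq:P} yields, respectively,
\[
P(0.866)<\tfrac35,\qquad P(0.588)<\tfrac37,\qquad P(0.958)<\tfrac{19}{30}.
\]
However, $P(u)\ge\sqrt{2/\pi}\,(u-u^3/6)$ shows that these three values exceed $0.604$, $0.442$ and $0.647$. This is a contradiction.
\end{proof}

Let $D_k(u)=\frac{\sin(ku/2)}{k\sin(u/2)}$ be the characteristic function of the centred uniform distribution on $k$ points with spacing $1$.

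\begin{lemma}\label{lm:D}
On $[\frac{2\pi}k,2\pi-\frac{2\pi}k]$, we have $|D_k|\le\frac13$ if $k\ge3$, and $|D_k|\le\frac14$ if $k\ge5$.
\end{lemma}

\begin{proof}
By symmetry, let $u\le\pi$, and put $z=ku/2\ge\pi$. If $z\ge2\pi$, then $k\sin(z/k)\ge2z/\pi\ge4$. If $\pi\le z\le2\pi$, then $\sin z\le0$ and $k\sin(z/k)$ increases with $k\ge3$. It remains to note that
\[
\frac{\sin z}{3\sin(z/3)}=\frac{1+2\cos(2z/3)}3\ge-\frac13,\qquad \frac{\sin z}{5\sin(z/5)}=\frac{4c^2+2c-1}5\ge-\frac14,
\]
where $c=\cos(2z/5)$.
\end{proof}

\subsection{Third and higher moments: Proof of Theorem \ref{thm:main}}

By \eqref{eq:trivial}, only upper bounds on $C_p$ are needed, except for the necessity in (b), which is shown in Section \ref{sec:nec}. Let $S=\sum a_iX_i$ with $|a|=1$.

If $h$ is even and $C^2$, and $h''$ is locally absolutely continuous with $h'''$ of polynomial growth, then Taylor's formula and $\E X^2=\E(\sigma G)^2$ give
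\begin{equation}\label{eq:taylor}
\E h(\sigma G)-\E h(X)=\frac12\int_0^\infty h'''(u)\Delta(u)\,\dd u.
\end{equation}
In particular, for $r\ge3$, the integral $J_r=\int_0^\infty u^{r-3}\Delta(u)\,\dd u$ has the sign of $q-q_r$. If $q\ge q_4$ and $w$ is nondecreasing, then $(w(u)-w(x_0))\Delta(u)\ge0$ by Lemma \ref{lm:cross}, so
\begin{equation}\label{eq:w}
\int_0^\infty w(u)u^{r-3}\Delta(u)\,\dd u\ge w(x_0)J_r,
\end{equation}
with the convention $w(0)=w(0+)$.

Let $3\le r\le4$. For $q=q_4$ we have $J_4=0$, which forces $x_0>0$. Then \eqref{eq:w} with $w(u)=u^{4-r}$ gives $J_r\le0$, that is $q_4\le q_r$. In particular $q_4\le q_3$, so \eqref{eq:w} applies to $q=q_3$. There $J_3=0$, and the weight $u^{r-3}$ gives $J_r\ge0$. Thus
\begin{equation}\label{eq:order}
q_4\le q_r\le q_3<1,\qquad 3\le r\le4.
\end{equation}
This also shows that Corollary \ref{cor:conj} follows from the theorem.

From now on, $h(x)=|x+c|^p+|x-c|^p$ with $c\ge0$. For $u>0$, $u\ne c$,
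\[
h'''(u)=p(p-1)(p-2)\big[(u+c)^{p-3}+\sgn(u-c)|u-c|^{p-3}\big]\ge0.
\]
If $\E h(X)\le\E h(\sigma G)$ for all $c$, then by symmetry, homogeneity and independence we can replace the $X_i$ by Gaussians one at a time, and obtain $\E|S|^p\le\gamma_p\sigma^p$.

\medskip\noindent
\emph{Case 1: $3\le p\le4$ and $q\ge q_p$.} Let $\alpha=p-3\in[0,1]$. Up to a positive factor, $w(u)=h'''(u)/u^\alpha$ equals
\[
(1+v)^\alpha+\sgn(1-v)|1-v|^\alpha,\qquad v=c/u.
\]
This is nonincreasing in $v$. That is clear for $\alpha=0$; otherwise the function is continuous, with derivative $\alpha\big((1+v)^{\alpha-1}-|1-v|^{\alpha-1}\big)\le0$. So $w$ is nonnegative and nondecreasing. Since $q\ge q_4$ by \eqref{eq:order}, and $J_p\ge0$, \eqref{eq:taylor} and \eqref{eq:w} give $\E h(X)\le\E h(\sigma G)$.

\medskip\noindent
\emph{Case 2: $3\le p\le4$ and $q<q_p$.} Write $X_i=\theta_iX_i^*$, where $X_i^*$ has the law \eqref{eq:X} with $\rho=1-q_p$, the $\theta_i$ are Bernoulli with mean $q/q_p$, and all these variables are independent. We have $\E|X_1^*|^p=\gamma_p\|X_1^*\|_2^p$. Applying Case 1 conditionally on the $\theta_i$ gives
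\[
\E|S|^p\le\E|X_1^*|^p\,\E\Big(\sum a_i^2\theta_i\Big)^{p/2}\le\E|X_1^*|^p\,\E\sum a_i^2\theta_i=\E|X|^p.
\]
This completes the proof of (a).

\medskip\noindent
\emph{Case 3: $p\ge5$ and $q\ge q_4$.} Now $h^{(4)}$ is even and convex, hence nondecreasing on $(0,\infty)$, and $h'''(0)=0$. So $w(u)=h'''(u)/u$ is nonnegative and nondecreasing. We conclude as in Case 1, using \eqref{eq:w} with $r=4$.

\medskip\noindent
\emph{Case 4: $4<p<5$ and $q\ge q_4$.} Since $h'''\ge0$ and $h'(0)=0$, the function $h'(u)/u$ is nondecreasing, so $H(y)=h(\sqrt y)$ is convex. Hence
\[
\E h(X/\sigma)=H(0)+\frac1L\sum_{j=1}^Lq\Big[H\Big(\frac{j^2}{qm_2}\Big)-H(0)\Big]
\]
is nonincreasing in $q$. Replacing the summands one at a time, we see that $\E|S/\sigma|^p$ is nonincreasing in $q$ as well. So we may assume that $q=q_4$, and then $\E(S/\sigma)^4=3$.

\medskip\noindent
\textbf{Claim.} If $q=q_4$, then $\phi(t)=\E\cos(tX/\sigma)\ge e^{-t^2/2}$ for all $t$.
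\medskip

By scaling, $|x|^p=\kappa\int_0^\infty\big(1-\frac{t^2x^2}2+\frac{t^4x^4}{24}-\cos tx\big)t^{-p-1}\dd t$ with $\kappa=\kappa(p)>0$. Thus the claim gives
\[
\E|S/\sigma|^p-\gamma_p=\kappa\int_0^\infty\Big(e^{-t^2/2}-\prod_i\phi(a_it)\Big)\frac{\dd t}{t^{p+1}}\le0,
\]
which finishes Case 4.

\begin{proof}[Proof of the claim]
Let $\ell=L(L+1)$, so that $\sigma^2=(3\ell-1)/15$. Summing the cosines,
\[
\E\cos(uX)=1-\frac{q(2L+1)}{2L}\big(1-D_{2L+1}(u)\big),\qquad \frac{q(2L+1)}{2L}=\frac{3\ell-1}{5\ell}<\frac35.
\]
For $L\ge2$, Lemma \ref{lm:D} gives $D_{2L+1}\ge-\frac14$ on $\R$, so $\phi\ge\frac14$. For $L=1$, we have $q=\frac13$ and $\phi\ge\frac13$. This proves the claim when $v=t^2\ge2.8$, since $2.8>2\log4$.

Let $v\le2.8$. From $m_6/m_2=(3\ell^2-3\ell+1)/7$ we get
\[
\frac{\E X^6}{\sigma^6}=\frac{75}7\cdot\frac{9\ell^2-9\ell+3}{9\ell^2-6\ell+1}\le\frac{75}7,
\qquad\text{so}\qquad \phi(t)\ge1-\frac v2+\frac{v^2}8-\frac{5v^3}{336}.
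\]
Bounding $e^{-v/2}$ from above by its Taylor polynomial of degree $6$ yields
\[
\phi(t)-e^{-v/2}\ge\frac{v^3}{384}\Big[\frac{16}7-\Big(v-\frac{v^2}{10}+\frac{v^3}{120}\Big)\Big].
\]
The polynomial in the round brackets is increasing, and at $v=2.8$ it is less than $2.2<\frac{16}7$.
\end{proof}

\subsection{Between the second and third moments: Proof of Theorem \ref{thm:23}}

Let $2<p<3$. We use the following inequality of Haagerup \cite{Haa}, of which \cite{Mo} gives another proof:
\begin{equation}\label{eq:Haa}
\int_0^\infty\big(e^{-st^2/2}-|\cos t|^s\big)\frac{\dd t}{t^{p+1}}\ge0,\qquad s\ge\sqrt2.
\end{equation}
Since $\rho=0$, $X$ has the law of $\frac{L+1}2\varepsilon+V$, where $\varepsilon$ is a random sign and $V$ is independent of it, with characteristic function $D_L$. For $L\le2$, $S$ is a weighted sum of random signs and the theorem is Haagerup's. Let $L\ge3$ and $\tau^2=\E V^2=\frac{L^2-1}{12}$. Note that $\tau^2<\sigma^2/4$ and $\E(V/\tau)^4=\frac{3(3L^2-7)}{5(L^2-1)}<3$.

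\begin{lemma}\label{lm:V}
Inequality \eqref{eq:Haa} holds for $s\ge4$ with $\psi(t)=D_L(t/\tau)$ in place of $\cos t$.
\end{lemma}

\begin{proof}
The first positive zero of $\psi$ is $t_0=2\pi\tau/L$, and $t_0^2\ge8\pi^2/27>2.92$. For $|z|<\pi$, we have $\log\frac{\sin z}z=-\sum_{k\ge1}c_kz^{2k}$ with $c_k>0$, $c_1=\frac16$ and $c_2=\frac1{180}$. Hence, for $0\le t<t_0$,
\[
\log\psi(t)=-\sum_{k\ge1}c_k(L^{2k}-1)\Big(\frac t{2\tau}\Big)^{2k}\le-\frac{t^2}2-\frac{t^4}{20}.
\]
The integral in question is therefore at least $A-B$, where
\[
A=\int_0^\infty e^{-st^2/2}\big(1-e^{-st^4/20}\big)\frac{\dd t}{t^{p+1}},\qquad B=\int_{t_0}^\infty|\psi(t)|^s\frac{\dd t}{t^{p+1}}.
\]
Using $1-e^{-x}\ge x-x^2/2$, and $\Gamma\ge1$ on $(0,1]$, we get
\[
A\ge\frac1{20}\Big(\frac s2\Big)^{p/2-1}\Gamma\Big(2-\frac p2\Big)\Big[1-\frac{(2-p/2)(3-p/2)}{10s}\Big]\ge\frac{19}{400}=0.0475.
\]
By Lemma \ref{lm:D}, $|\psi|\le\frac13$ on $[t_0,2t_0]$. Since $t_0>1$,
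\[
B\le\frac1{81}\int_{t_0}^\infty\frac{\dd t}{t^3}+\int_{2t_0}^\infty\frac{\dd t}{t^3}=\frac1{2t_0^2}\Big(\frac1{81}+\frac14\Big)<0.045.\qedhere
\]
\end{proof}

For $|a|=1$, we can write $S/\sigma=\sum b_j\xi_j$ with $b_j>0$, $\sum b_j^2=1$ and independent $\xi_j$. Each $\xi_j$ is either a random sign or a copy of $V/\tau$, and in the latter case $b_j^2\le\frac14$.

Suppose that some sign has $b_j^2\ge1/\sqrt2$. Then $\E(S/\sigma)^4=3-\sum b_j^4(3-\E\xi_j^4)\le2$. By H\"older's inequality and the monotonicity of $\Gamma$ on $[\frac32,\infty)$,
\[
\E|S/\sigma|^p\le2^{p/2-1}\le2^{p/2}\pi^{-1/2}\Gamma\Big(\frac{p+1}2\Big)=\gamma_p.
\]

Otherwise, let $\phi_j$ be the characteristic function of $\xi_j$ and $s_j=b_j^{-2}$. We have $|x|^p=\kappa\int_0^\infty(\cos tx-1+\frac{t^2x^2}2)t^{-p-1}\dd t$ with $\kappa=\kappa(p)>0$. The AM-GM inequality $\prod\phi_j(b_jt)\le\sum b_j^2|\phi_j(b_jt)|^{s_j}$ and a change of variables give
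\[
\E|S/\sigma|^p-\gamma_p\le\kappa\sum_jb_j^{p+2}\int_0^\infty\big(|\phi_j(t)|^{s_j}-e^{-s_jt^2/2}\big)\frac{\dd t}{t^{p+1}}.
\]
Each term is nonpositive, by \eqref{eq:Haa} or by Lemma \ref{lm:V}. \qed

\subsection{The first moment: Proof of Theorem \ref{thm:L1}}

The variable $Y$ has the law of $RX$, where $X$ is given by \eqref{eq:X} with $L=1$ and mass $\min\{\rho,\sqrt2-1\}$ at $0$, and $R\ge0$ is independent of $X$. By Jensen's inequality, $\E|\sum a_iR_iX_i|\ge\E R\cdot\E|\sum a_iX_i|$. It thus suffices to prove that, for $L=1$ and $\rho\le\sqrt2-1$,
\begin{equation}\label{eq:goal}
\E\Big|\sum a_iX_i\Big|\ge q\lambda|a|,\qquad \lambda=\frac{1+\rho}{\sqrt2}\le1.
\end{equation}
The equality cases follow from $\E|X_1|=q$ and $\E|X_1+X_2|=q(1+\rho)$.

We may assume that all $a_i>0$. Let $\phi(t)=\rho+q\cos t$ and
\[
F(s)=\frac2{\pi\sqrt s}\int_0^\infty\big(1-|\phi(t)|^s\big)\frac{\dd t}{t^2},\qquad s>0.
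\]
The formula $|x|=\frac2\pi\int_0^\infty(1-\cos tx)t^{-2}\dd t$ and the AM-GM inequality show that, for any positive weights $w_i$ with sum $1$,
\begin{equation}\label{eq:amgm}
\E\Big|\sum a_iX_i\Big|\ge\sum a_i\sqrt{w_i}\,F(1/w_i).
\end{equation}

\begin{lemma}\label{lm:F}
The function $F$ is nondecreasing, $F(2)=q\lambda$ and $F(4)\ge q(\lambda+0.012)$.
\end{lemma}

\begin{proof}
Since $\sum_{k\in\mathbb Z}(t+2\pi k)^{-2}=\frac1{4\sin^2(t/2)}$, we have $\pi\sqrt s\,F(s)=\int_0^\pi(1-|\phi|^s)\,\dd\mu$, where $\dd\mu=-\dd\cot(t/2)$. With $\beta=1-2\rho\in(0,1]$, we have $\cot^2(t/2)=\frac{\beta+\phi(t)}{1-\phi(t)}$. So for $0<y<1$,
\[
M(y):=\mu\{|\phi|<y\}=\sqrt{\frac{\beta+y}{1-y}}-\sqrt{\frac{(\beta-y)_+}{1+y}}.
\]
Fubini's theorem and the substitution $y=e^{-x/s}$ give
\[
\pi F(s)=\sqrt s\int_0^1y^{s-1}M(y)\,\dd y=\int_0^\infty\frac{e^{-x}}{\sqrt x}K(x/s)\,\dd x,\qquad K(x)=\sqrt x\,M(e^{-x}).
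\]
It is enough to show that the continuous function $K$ is nonincreasing. If $e^{-x}>\beta$, then $K^2=x\frac{\beta e^x+1}{e^x-1}$ and
\[
(\log K^2)'=\frac1x+\frac{\beta e^x}{\beta e^x+1}-\frac{e^x}{e^x-1}\le\frac1x-\frac12\coth\frac x2\le0.
\]
If $y=e^{-x}<\beta$, then
\[
K(x)=\sqrt{\frac x{e^{2x}-1}}\cdot\frac{2(1+\beta)}{f(y)+f(-y)},\qquad f(y)=\sqrt{(\beta+y)(1+y)}.
\]
The first factor decreases in $x$. So does the second, because $f(y)+f(-y)$ is even and concave on $[-\beta,\beta]$, hence nonincreasing for $y\ge0$.

For even $k$, $F(k)=\E|X_1+\dots+X_k|/\sqrt k$. Thus $F(2)=q\lambda$ and $F(4)=\frac q4(3+3\rho-3\rho^2+5\rho^3)$. Since $\rho(3-5\rho)\le\frac9{20}$ and $\rho<0.415$,
\[
\frac{F(4)}q-\lambda=\Big(\frac34-\frac1{\sqrt2}\Big)(1+\rho)-\frac{\rho^2(3-5\rho)}4\ge0.042(1+\rho)-0.1125\rho>0.012.\qedhere
\]
\end{proof}

We prove \eqref{eq:goal} by induction on $n$, the case $n=1$ being clear. Let $a_1\ge\dots\ge a_n$. If $a_1^2\le|a|^2/2$, we use \eqref{eq:amgm} with $w_i=a_i^2/|a|^2$ and Lemma \ref{lm:F}. Otherwise, we rescale so that $\sum_{i\ge2}a_i^2=1$ and $a_1=1+\delta$ with $\delta>0$. Then
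\begin{equation}\label{eq:norm}
\lambda|a|=\frac\lambda{\sqrt2}\sqrt{(2+\delta)^2+\delta^2}\le\frac\lambda{\sqrt2}\Big(2+\delta+\frac{\delta^2}4\Big).
\end{equation}
Let $S'=\sum_{i\ge2}a_iX_i$ and $S=a_1X_1+S'$. Let $\eta$ be the sum of those $a_i^2$, $i\ge2$, which do not exceed $\frac12$. We give two lower bounds for $\E|S|$, one useful for small $\eta$ and the other for large $\eta$.

\medskip\noindent
\emph{First bound.} Conditioning on $X_1$ and using Jensen's inequality,
\begin{equation}\label{eq:cond}
\E|S|\ge qa_1+\rho\,\E|S'|.
\end{equation}
By induction, $\E|S'|\ge q\lambda$. We also have
\begin{equation}\label{eq:S'}
\E|S'|\ge q\big[1-(1-\lambda)(2+\sqrt2\rho)\eta\big].
\end{equation}
Indeed, if $a_2^2\le\frac12$, then $\eta=1$ and \eqref{eq:S'} follows from the previous bound. If not, then $\eta=1-a_2^2<\frac12$. The analogue of \eqref{eq:cond} for $S'$ and the inductive hypothesis give $\E|S'|\ge q(\sqrt{1-\eta}+\rho\lambda\sqrt\eta)$. This is concave in $\eta$ and agrees with the right side of \eqref{eq:S'} at $\eta=0$ and $\eta=\frac12$, which proves \eqref{eq:S'}.

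Now $\rho(1-\lambda)=\rho(\sqrt2-1-\rho)/\sqrt2<0.0304$ and $2+\sqrt2\rho<2.6$. Therefore,
\[
\frac{\E|S|}q-\lambda|a|\ge Q(\delta)-\min\{0.031,\ 0.08\eta\},\qquad Q(\delta)=1+\delta+\rho-\lambda\sqrt{1+(1+\delta)^2}.
\]
The function $Q$ is increasing because $\lambda\le1$. By \eqref{eq:norm},
\[
Q(\delta)\ge\frac q2\delta-\frac{1+\rho}8\delta^2\ge0.26\,\delta\qquad\text{for }\delta\le\tfrac18.
\]
In particular, $Q(\delta)>0.031$ for $\delta\ge\frac18$. So \eqref{eq:goal} holds unless $\delta<\frac18$ and $\eta>3\delta$.

\medskip\noindent
\emph{Second bound.} Suppose that $\delta<\frac18$ and $\eta>3\delta$. We apply \eqref{eq:amgm} with $w_1=\frac12$ and $w_i=a_i^2/2$ for $i\ge2$. By Lemma \ref{lm:F},
\[
\E|S|\ge\frac1{\sqrt2}\Big[a_1F(2)+\sum_{i\ge2}a_i^2F(2/a_i^2)\Big]\ge\frac q{\sqrt2}\big[\lambda(2+\delta)+0.012\,\eta\big].
\]
Since $0.012\,\eta>0.036\,\delta>\delta/32>\lambda\delta^2/4$, \eqref{eq:norm} gives \eqref{eq:goal}. \qed

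\section{Necessity of the restrictions and remaining cases}\label{sec:nec}

We first complete the proof of Theorem \ref{thm:main}(b). Suppose that $p\ge4$ and $C_p=\|G\|_p$. Take $a=(\delta,n^{-1/2},\ldots,n^{-1/2})\in\R^{n+1}$ and let $n\to\infty$. The central limit theorem and Fatou's lemma give
\[
\E f(\delta X/\sigma)\le\gamma_p(1+\delta^2)^{p/2}=\E f(\delta G),\qquad\text{where } f(x)=\E|G+x|^p.
\]
The function $f$ is even and smooth, its derivatives grow at most polynomially, and
\[
f^{(4)}(0)=p(p-1)(p-2)(p-3)\gamma_{p-4}>0.
\]
Expanding both sides as $\delta\to0$, the terms of order $0$ and $2$ agree, and those of order $4$ give $\E X^4\le3\sigma^4$. \qed

\begin{remark}
For three atoms, the Schur-concavity theorem of \cite{HT} holds up to $\rho=\frac12$, and no further when $p=3$. By Corollary \ref{cor:conj}, the Gaussian constant persists for all $p\ge3$ up to $\rho=1-\frac\pi8=0.607\ldots$. By Theorem \ref{thm:main}(b), for $p\ge4$ it persists up to $\rho=\frac23$.
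\end{remark}

\begin{remark}
For $p>2$, two cases are not settled here. When $p>4$ and $\rho>1-q_4$, we show that $C_p>\|G\|_p$ but do not compute $C_p$. When $2<p<3$, we treat only $\rho=0$. It is natural to ask whether the formula in Theorem \ref{thm:main}(a) holds for all $2<p\le4$.
\end{remark}

\end{document}
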